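\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Dg}{\mathcal D}
\newcommand{\Eg}{\mathcal E}
\newcommand{\Ng}{\mathcal N}
\newcommand{\Og}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Boltzmann equation in planar exterior domains]
{The large time behavior of the Boltzmann equation in two dimensional exterior domains}
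\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that small localized perturbations of the Maxwellian for the hard sphere Boltzmann equation outside a smooth, diffusely reflecting obstacle of arbitrary shape in $\R^2$ exist for all time and approach in $L^2$ an explicit cylindrical sound wave of size $t^{-1/2}$, whose amplitude is the excess mass. The remainder is $O(t^{-1/2}/\log t)$, and this order cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2$ or $3$, be a smooth connected domain with compact non-empty complement, and let $n$ be its outer unit normal. We consider the Boltzmann equation for hard spheres,
\begin{gather}
\pa_tF+v\cdot\nabla_xF=Q(F,F),\qquad t>0,\ x\in\Omega,\ v\in\R^3,\label{BE}\\
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,\big(F(u')G(v')-F(u)G(v)\big)\,d\omega\,du,\notag
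\end{gather}
where $v'=v-((v-u)\cdot\omega)\omega$ and $u'=u+v-v'$. The gas is diffusely reflected by the wall: with $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$,
\begin{equation}\label{BC}
F(t,x,v)=\sqrt{2\pi}\,\mu(v)\int_{n\cdot u>0}F(t,x,u)\,n\cdot u\,du,\qquad x\in\pa\Omega,\ n\cdot v<0 .
\end{equation}
Our main concern is the case $d=2$, which describes a gas around one or several parallel cylinders. In this case $n=(n_1,n_2,0)$ and $\pa_{x_3}=0$.

We set $F=\mu+\sm f$. Then \eqref{BE} and \eqref{BC} become
\begin{equation}\label{NL}
(\pa_t+B)f=\Gamma(f,f),\qquad f|_{n\cdot v<0}=\sm\,Zf,\qquad f(0)=f_0 .
\end{equation}
Here $\Gamma$ is the symmetric bilinear map with $\Gamma(f,f)=\mu^{-1/2}Q(\sm f,\sm f)$, and
\[
B=v\cdot\nabla_x+L,\qquad L=-2\Gamma(\sm,\cdot),\qquad Zf=\sqrt{2\pi}\int_{n\cdot v>0}f\sm\,n\cdot v\,dv .
\]
The inner product and the norm of $L^2(\R^3_v)$ are $\la\cdot,\cdot\ra$ and $|\cdot|_2$. Those of $L^2(\Omega\times\R^3)$, or of $L^2(\R^d\times\R^3)$, are $(\cdot,\cdot)$ and $\|\cdot\|$. With $\la v\ra=(1+|v|^2)^{1/2}$ we define
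\[
\|f\|_w=\operatorname*{ess\,sup}_{x,v}\la v\ra^3|f(x,v)|,\qquad
\|f\|_{\log}=\|f\|+\int\log(2+|x|)\,|f(x)|_2\,dx .
\]
The excess mass is $m(f)=\int_\Omega\la f,\sm\ra\,dx$. Solutions are understood in the sense of Definition \ref{df:sol}.

\begin{theorem}\label{th:decay}
Let $d=2$ or $3$. There exist $\ep_0,C>0$ such that, if $f_0$ is real and $\ep:=\|f_0\|_w+\|f_0\|_{\log}\le\ep_0$, then \eqref{NL} has a global solution which satisfies
\[
\|f(t)\|+\|f(t)\|_w\le C\ep(1+t)^{-d/4},\qquad t\ge0 .
\]
It is the only solution with $\sup_t\|f(t)\|_w\le C\ep_0$. If $F(0)\geq0$, then $F(t)\ge0$ for all $t$.
\end{theorem}

For $d=2$ we can identify the leading term. Let $\wh u(\xi)=\int e^{-ix\cdot\xi}u(x)dx$. Let $c=\sqrt{5/3}$ be the speed of sound and $\kappa>0$ the coefficient of sound attenuation, which depends only on $L$ (see \eqref{sigma}). Define the sound wave $\Phi(t,x,v)$ by
\begin{equation}\label{Phi}
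\wh\Phi(t,\xi,v)=e^{-\kappa|\xi|^2t}\Big(\frac{|v|^2}{3}\cos(c|\xi|t)-ic\,\frac{v\cdot\xi}{|\xi|}\sin(c|\xi|t)\Big)\sm .
\end{equation}

\begin{theorem}\label{th:main}
Let $d=2$, let $f$ be the solution of Theorem \ref{th:decay} and let $m=m(f_0)$. Then
\begin{equation}\label{main}
\|f(t)-m\Phi(t)\|\le\frac{C\ep}{\sqrt t\,\log t},\qquad t\ge2 .
\end{equation}
In particular $\lim_{t\to\infty}t\|f(t)\|^2=5m^2/(24\pi\kappa)$.
\end{theorem}

\begin{theorem}\label{th:sharp}
Let $d=2$. For every $\Omega$ there exist arbitrarily small $f_0$, compactly supported in $x$, such that $F(0)\ge0$, $m(f_0)=0$ and
\[
\liminf_{t\to\infty}\sqrt t\,\log t\,\|f(t)\|>0 .
\]
\end{theorem}

\begin{remark}
The leading term in \eqref{main} does not depend on the obstacle, but it is not the one for the whole plane. For the linearized equation in $\R^2$, Lemma \ref{lm:EP} gives shear, thermal and sound waves, all of size $t^{-1/2}$. The coefficient of $\Phi$ is then $\frac15\iint|v|^2(F(0)-\mu)\,dx\,dv$, a multiple of the excess \emph{energy}. Any obstacle removes the shear and thermal waves from the leading term and replaces this coefficient by the excess \emph{mass}.
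\end{remark}

In the whole space the decay of small solutions goes back to Ukai and to Nishida--Imai, and rests on the spectral analysis of Ellis--Pinsky (see \cite{EP,NI,UY}). In bounded domains with diffuse reflection, Guo \cite{G10} proved exponential decay. The exterior problem was studied by Ukai--Asano \cite{UA1,UA2}, who constructed slow steady flows past a convex obstacle in dimensions $d\ge3$ and proved their asymptotic stability; see also \cite{UYZ,X}. For obstacles of general shape in $\R^3$, steady and global time dependent solutions were obtained, together with their fluid limits, by Esposito--Guo--Marra \cite{EGM}, Jung \cite{J} and Guo--Jung \cite{GJ}. These works use an $L^6$ estimate for the fluid part of $f$ which, as noted by Chen--Duan--Zhang \cite{CDZ}, breaks down in two dimensions. For the infinite layer and the half space we refer to \cite{CDZ,CCD}. We know of no earlier result on the decay or the profile of solutions of \eqref{NL} in a planar exterior domain, even outside a disc. Logarithmic factors are familiar for parabolic and fluid equations in such domains; see \cite{CGQ} for the heat equation and \cite{ES} for the linearized compressible Navier--Stokes equations. We include $d=3$ in Theorem \ref{th:decay} because the same proof gives the whole space rate without any convexity assumption.

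We now describe the proof and the contents of the following sections. Large and small positive constants, which may change at each occurrence, are written $C$ and $\delta$.

In \S2 we extend $f$ into the obstacle by a multiple of $\sm$. The extension $Ef$ solves the equation in $\R^d$ with an additional source $Sf$ of compact support. Thus the solution of the exterior resolvent problem $(\lam+B)u=h$ is represented by the free resolvent:
\[
\wh{Eu}(\xi)=(\lam+L+iv\cdot\xi)^{-1}(\wh{Eh}+\wh{Su})(\xi).
\]
In \S3 we show that $Sf$ is controlled by the dissipation. This uses the thirteen moment equations (cf. \cite{Ka,G04}) and the rigidity of local Maxwellians (cf. \cite{De}).

The main step is in \S4. For $d=2$ the local average of the free resolvent is $\log(1/|\lam|)\Lambda+O(1)$, where $\Lambda$ has rank four on the five dimensional space of collision invariants. We show that the local average of $u$ stays bounded as $\lam\to0$. Hence four of the five moments of the total source $Eh+Su$ are $O(1/\log(1/|\lam|))$, and the conservation of mass determines the fifth. Splitting off a logarithmic term of finite rank is the basic device of threshold analysis in critical dimensions; see \cite{JN} for $-\Delta+V$ on $\R^2$ and \cite{GY} for $\Delta^2+V$ on $\R^4$.

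In \S5 we convert this bound into time decay by Plancherel's theorem on the line $\Re\lam=1/T$ and Schonbek's Fourier splitting \cite{Sc}. No regularity in $\lam$ is required. In \S6 we subtract the sound wave, and in \S7 we prove the theorems. The $L^\infty$ estimate, a variant of Guo's \cite{G10}, is proved in the Appendix.

\section{Preliminaries}

\subsection{Collision operators}
We recall some classical facts (\cite{Gl,UY}; for the first part of \eqref{Gamma} see \cite{GPS}). We have $L=\nu-K$, where $\nu(v)\asymp\la v\ra$ and $K$ is compact in $L^2(\R^3)$. The operator $L$ is selfadjoint with kernel $\Ng=\operatorname{span}\{\sm,v_j\sm,|v|^2\sm\}$. Let $P$ be the orthogonal projection onto $\Ng$, and set
\[
y^\perp=y-Py,\qquad |y|_\pm=|\nu^{\pm1/2}y|_2 .
\]
The $L^p_x$ norm of $|f(x)|_\pm$ is $\|f\|_{p,\pm}$. For $p=2$ we write $\|f\|_\pm$ and denote the space by $L^2_\pm$. Then $\la Ly,y\ra\ge\delta|y^\perp|_+^2$, $P\Gamma=0$ and
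\begin{equation}\label{Gamma}
\begin{gathered}
|\Gamma(y,y')|_-\le C(|y|_2|y'|_++|y|_+|y'|_2),\\
\|\nu^{-1}\Gamma(f,f')\|_w\le C\|f\|_w\|f'\|_w .
\end{gathered}
\end{equation}
The second estimate also holds for the gain part $\Gamma^+$ of $\Gamma$. The integral kernels of $K$ and of its gain part $K^+$ are bounded in modulus by
\[
k(v,u)=C\Big(|v-u|+\frac1{|v-u|}\Big)\exp\Big(-\frac{|v-u|^2}8-\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}\Big),
\]
and
\begin{equation}\label{k}
\int k(v,u)\la u\ra^{-3}du\le C\la v\ra^{-4},\qquad \int k(v,u)^2du\le C .
\end{equation}

\begin{lemma}[Kawashima \cite{Ka}, see also \cite{Gl}]\label{lm:Ka}
There is a smooth family $J(\omega)$, $\omega\in\mathbb S^2$, of bounded operators in $L^2(\R^3)$ such that $iJ(\omega)$ is selfadjoint, the range of $J(\omega)$ lies in a fixed finite dimensional space of polynomials times $\sm$, and
\[
\Re\la J(\omega)(v\cdot\omega)y,y\ra+\la Ly,y\ra\ge\delta|y|_2^2 .
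\]
\end{lemma}

\subsection{Free resolvents}
Write $\xi=r\omega$ with $|\omega|=1$, and let $B(\xi)=L+iv\cdot\xi$. Set
\[
\psi_0=\tfrac13|v|^2\sm,\qquad\text{so that}\quad \la\psi_0,\sm\ra=1,\quad |\psi_0|_2^2=c^2 .
\]
Let $\Pi_\pm(\omega)$, $\Pi_1(\omega)$ and $\Pi_2(\omega)$ be the orthogonal projections onto the spans of
\[
\psi_0\pm c\,v\cdot\omega\sm,\qquad \{b\cdot v\sm:\ b\in\R^3,\ b\perp\omega\},\qquad (|v|^2-5)\sm
\]
respectively. They are mutually orthogonal and their sum is $P$.

\begin{lemma}[Ellis--Pinsky \cite{EP}, see also \cite{UY}]\label{lm:EP}
There is $r_0>0$ such that, for $0\le r\le r_0$, $B(\xi)$ has eigenvalues $\sigma_j(r)$ with projections $P_j(r,\omega)$, $j\in\{+,-,1,2\}$, which are smooth in $(r,\omega)$ and satisfy
\[
\Big\|e^{-tB(\xi)}-\sum_je^{-\sigma_j(r)t}P_j(r,\omega)\Big\|_{L^2\to L^2}\le Ce^{-\delta t},\qquad P_j(0,\omega)=\Pi_j(\omega).
\]
With positive constants $\kappa,\kappa_1,\kappa_2$,
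\begin{equation}\label{sigma}
\sigma_\pm(r)=\pm icr+\kappa r^2+O(r^3),\qquad \sigma_j(r)=\kappa_jr^2+O(r^3),\quad j=1,2 .
\end{equation}
\end{lemma}

We take $r_0\le1$ so small that $\Re\sigma_j\ge\delta r^2$, $|\sigma_j|\le\frac12\inf\nu$, $|\sigma_\pm|\asymp r$ and $\sigma_\pm'\ne0$ on $[0,r_0]$. Since $|v|\le C\nu$ and $(\nu+iv\cdot\xi-\sigma_j)P_j=KP_j$, the operators $\nu P_j$ are bounded and smooth in $(r,\omega)$. The same is true of $\nu P_j^*$. For $\Re\lam>0$, the Lax--Milgram lemma shows that $(\lam+B(\xi))^{-1}y$ is well defined when $|y|_-<\infty$.

\begin{lemma}\label{lm:free}
Let $d=2$, $\Re\lam>0$, $|\lam|\le1/2$, and define for $0<r\le r_0$
\[
G(\lam,\xi)=\sum_{j=1,2}\frac{\Pi_j(\omega)}{\lam+\kappa_jr^2}+\sum_\pm\frac{\Pi_\pm(\omega)}{\lam+\sigma_\pm(r)} .
\]
Then $G=O(r^{-2})$ and, uniformly in $\lam$,
\begin{gather}
|P(\lam+B(\xi))^{-1}y-G(\lam,\xi)Py|_2\le Cr^{-1}|y|_-,\label{free1}\\
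\frac1{(2\pi)^2}\int_{|\xi|\le r_0}G(\lam,\xi)\,d\xi=\Lambda\log\frac1{|\lam|}+O(1).\label{free2}
\end{gather}
Here $\Lambda$ is a non-negative selfadjoint operator in $\Ng$ whose kernel is spanned by $\psi_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:EP}, $(\lam+B(\xi))^{-1}=\sum_j(\lam+\sigma_j)^{-1}P_j+R_1$ with $R_1$ uniformly bounded. The identity
\[
(\bar\lam+\nu-iv\cdot\xi)R_1^*=KR_1^*+1-\sum_jP_j^*
\]
shows that $\nu R_1^*$ is uniformly bounded, so that $|R_1y|_2\le C|y|_-$. We also have $|(P_j-\Pi_j)y|_2\le Cr|y|_-$ and $|\lam+\sigma_j|\ge\delta r^2$. For $j=1,2$ this and \eqref{sigma} give $(\lam+\sigma_j)^{-1}=(\lam+\kappa_jr^2)^{-1}+O(r^{-1})$. Hence \eqref{free1} holds.

We have $|\lam+\sigma_\pm(r)|\ge\delta r$ outside an interval $C^{-1}|\lam|\le r\le C|\lam|$. On that interval we use the lower bound $\delta r^2$. It follows that $\int_0^{r_0}|\lam+\sigma_\pm|^{-1}r\,dr\le C$. On the other hand
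\[
\int_0^{r_0}\frac{r\,dr}{\lam+\kappa_jr^2}=\frac1{2\kappa_j}\log\frac1{|\lam|}+O(1).
\]
This proves \eqref{free2} with $\Lambda=(8\pi^2)^{-1}\sum_{j=1,2}\kappa_j^{-1}\int_{\mathbb S^1}\Pi_j(\omega)d\omega$. A vector of $\Ng$ lies in the kernel of $\Lambda$ if and only if it is orthogonal to $v_1\sm$, $v_2\sm$, $v_3\sm$ and $(|v|^2-5)\sm$. Such vectors are the multiples of $\psi_0$.
\end{proof}

\subsection{The linear problem}
We consider, for complex valued functions,
\begin{equation}\label{LP}
(\pa_t+B)f=g,\qquad f|_{n\cdot v<0}=\sm\,Zf,\qquad f(0)=f_0 .
\end{equation}

\begin{definition}\label{df:sol}
Let $g\in L^2_{loc}([0,\infty);L^2_-)$. A solution of \eqref{LP} is a function $f\in C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);L^2_+)$ with $f(0)=f_0$ which satisfies the equation in the sense of distributions, and whose trace belongs to $L^2(|n\cdot v|\,dt\,dS\,dv)$ on bounded time intervals and satisfies the boundary condition. A solution of \eqref{NL} is a solution of \eqref{LP} with $g=\Gamma(f,f)$ for which $\|f(t)\|_w$ is locally bounded.
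\end{definition}

Green's formula for the transport operator (see \cite[Chapter 9]{CIP}) gives
\begin{equation}\label{Green}
\|f(t)\|^2+\int_s^t\big(2(Lf,f)+\beta(f)\big)dt'=\|f(s)\|^2+2\Re\int_s^t(g,f)\,dt',
\end{equation}
where $\beta(f)=\int_{\pa\Omega}\int_{n\cdot v>0}|f-\sm Zf|^2\,n\cdot v\,dv\,dS$. In particular solutions of \eqref{LP} are unique.

Fix $R$ such that $\R^d\setminus\Omega\subset\{|x|<R-2\}$. The set $\Omega_R=\Omega\cap\{|x|<R\}$ is connected. A subscript $R$ on a norm means that $x$ is restricted to $\Omega_R$. Let $\tilde n$ be a smooth extension of $n$ supported in $\{|x|<R\}$, and let $\theta\in C^1([s,t])$. If $(\pa_t+v\cdot\nabla)u=h$, Green's formula with the multiplier $\theta\,\tilde n\cdot v\la v\ra^{-3}\bar u$ gives
\begin{multline}\label{trace}
\int_s^t\theta\int_{\pa\Omega}\int|u|^2\frac{(n\cdot v)^2}{\la v\ra^3}\,dv\,dS\,dt'
\le C_\theta\int_s^t\big(\|u\|_R^2+\|\nu^{-1}h\|_R^2\big)dt'\\
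+C|\theta(s)|\,\|u(s)\|_R^2+C|\theta(t)|\,\|u(t)\|_R^2 .
\end{multline}

The next lemma is proved in the Appendix.

\begin{lemma}\label{lm:sup}
Let $f_0\in L^2$ and $g\in L^2_{loc}([0,\infty);L^2_-)$. Suppose that $\|f_0\|_w<\infty$ and that $\|\nu^{-1}g(t)\|_w$ is locally bounded.
\begin{enumerate}
\item The problem \eqref{LP} has a solution and, for every $T$,
\[
\sup_{[0,T]}\|f\|_w\le C_T\Big(\|f_0\|_w+\sup_{[0,T]}\|\nu^{-1}g\|_w\Big).
\]
\item There is $T_1>0$, depending only on $\Omega$, such that for $t\ge T_1$
\[
\|f(t)\|_w\le\frac14\sup_{[t-T_1,t]}\|f\|_w+C\sup_{[t-T_1,t]}\big(\|f\|+\|\nu^{-1}g\|_w\big).
\]
\end{enumerate}
\end{lemma}

\subsection{Extension to the whole space}
Take a smooth function $0\le\chi\le1$ with $\chi=0$ for $|x|\le R-2$ and $\chi=1$ for $|x|\ge R-1$, and a real $\varphi\in C_0^\infty(\Omega_R)$ with $\int\varphi\,dx=1$. Define
\[
\alpha(f)=\int\varphi\,\la f,\sm\ra\,dx,\qquad [f]=\|f-\alpha(f)\sm\|_{+,R}.
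\]
Since $\alpha(\sm)=1$, we have $[f]\le C\|f-a\sm\|_{+,R}$ for every constant $a$. We define two functions on $\R^d\times\R^3$ by
\begin{align*}
Ef&=\chi f+(1-\chi)\alpha(f)\sm,\\
Sf&=(v\cdot\nabla\chi)(f-\alpha(f)\sm)+(1-\chi)\sm\int\nabla\varphi\cdot\la f,v\sm\ra\,dx .
\end{align*}
The function $Sf$ vanishes for $|x|\geq R$. Using $|v|\le C\nu$ and $\la\sm,v\sm\ra=0$ we obtain
\begin{equation}\label{ES}
\|Sf\|_-\le C[f],\qquad \|f-Ef\|_{L^2_+(\Omega)}\le[f],\qquad (Ef)^\perp=\chi f^\perp .
\end{equation}
If $f$ solves \eqref{LP}, then $\frac d{dt}\alpha(f)=\alpha(g)+\int\nabla\varphi\cdot\la f,v\sm\ra dx$. Therefore
\begin{equation}\label{ext}
(\pa_t+B)Ef=Eg+Sf\qquad\text{in }\R^d\times\R^3 .
\end{equation}

\section{Energy estimate}

\subsection{Estimate near the obstacle}

\begin{lemma}\label{lm:local}
If $f$ solves \eqref{LP}, then for $s\ge0$
\[
\int_s^{s+1}[f]^2dt\le C\int_s^{s+1}\big(\|f^\perp\|_+^2+\|g\|_-^2\big)dt .
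\]
\end{lemma}

\begin{proof}
We may assume $s=0$. Let $\eta^2$ be the integral on the right and let $\Og=(0,1)\times\Omega_R$. Write $Pf=(a+b\cdot v+\vartheta|v|^2)\sm$ and $U=(a,b,\vartheta)$. Let $\mathcal AU$ be the collection of
\[
\pa_ta,\qquad \pa_tb_i+\pa_ia,\qquad \pa_ib_j+\pa_jb_i+2\delta_{ij}\pa_t\vartheta,\qquad \pa_i\vartheta\qquad(1\le i,j\le3).
\]
Up to constant factors these are the coefficients of the polynomial $\mu^{-1/2}(\pa_t+v\cdot\nabla)Pf$ in $v$. Since
\[
(\pa_t+v\cdot\nabla)Pf=g-(\pa_t+v\cdot\nabla+L)f^\perp ,
\]
taking moments gives $\|\mathcal AU\|_{H^{-1}(\Og)}\le C\eta$.

(1) Every third derivative of $U$ in $(t,x)$ is a linear combination of second derivatives of $\mathcal AU$. To see this, write $\equiv$ for equality modulo the components of $\mathcal AU$ and their derivatives. We have $\pa_ta\equiv0$ and $\nabla\vartheta\equiv0$. With $e_{ij}=\pa_ib_j+\pa_jb_i\equiv-2\delta_{ij}\pa_t\vartheta$ we get
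\[
2\pa_i\pa_jb_k=\pa_ie_{jk}+\pa_je_{ik}-\pa_ke_{ij}\equiv0,\qquad \pa_t^2b\equiv-\nabla\pa_ta\equiv0 .
\]
This covers all third derivatives of $b$. Finally $\nabla^3a\equiv-\pa_t\nabla^2b\equiv0$ and $\pa_t^3\vartheta\equiv-\pa_t^2\pa_1b_1\equiv0$.

On a bounded Lipschitz domain, Ne\v cas' inequality
\[
\|u\|_{H^{-k}}\le C(\|u\|_{H^{-k-1}}+\|\nabla_{t,x}u\|_{H^{-k-1}})
\]
holds for every integer $k$ (\cite{Ne}, see also \cite{AG}). Using it for $k=0,1,2$ we obtain
\[
\|U\|_{L^2(\Og)}\le C\big(\|\mathcal AU\|_{H^{-1}(\Og)}+\|U\|_{H^{-1}(\Og)}\big)
\]
for all $U\in L^2(\Og)$. The embedding $L^2(\Og)\subset H^{-1}(\Og)$ is compact. Hence $\mathcal A\colon L^2\to H^{-1}$ has finite dimensional kernel and closed range, and there is $U_0=(a_0,b_0,\vartheta_0)\in\ker\mathcal A$ with $\|U-U_0\|_{L^2(\Og)}\le C\eta$. The elements of $\ker\mathcal A$ are polynomials.

(2) Let $u=f-(a_0+b_0\cdot v+\vartheta_0|v|^2)\sm$. Then $(\pa_t+v\cdot\nabla)u=g-Lf^\perp$ and $\int_0^1\|u\|_{+,R}^2dt\le C\eta^2$. On the boundary, for $n\cdot v<0$,
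\[
u=(Zf-a_0-b_0\cdot v-\vartheta_0|v|^2)\sm .
\]
The functions $1,v_j,|v|^2$ are linearly independent on a half space. So \eqref{trace} with $\theta=t(1-t)$ yields
\begin{equation}\label{semi}
\int_0^1t(1-t)\int_{\pa\Omega}(|b_0|^2+|\vartheta_0|^2)\,dS\,dt\le C\eta^2 .
\end{equation}
Suppose that the left side vanishes for some element of $\ker\mathcal A$. Then $\vartheta_0=0$, because $\nabla\vartheta_0=0$. Next $b_0=0$, because $b_0$ is affine in $x$ and $\pa\Omega$ is not contained in a hyperplane of $\R^d$. Then $a_0$ is constant. Thus the left side of \eqref{semi} is the square of a norm on the finite dimensional space $\ker\mathcal A$ modulo the constants $(a_1,0,0)$. It follows that $\int_0^1\|f-a_1\sm\|_{+,R}^2dt\le C\eta^2$ for some constant $a_1$, which proves the lemma.
\end{proof}

\subsection{The dissipation}
Let $\varpi(\xi)=|\xi|/\la\xi\ra$ and define
\[
\Dg(f)=\|f^\perp\|_+^2+[f]^2+\|\varpi(D)Ef\|^2 .
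\]

\begin{lemma}\label{lm:diss}
There is a bounded Hermitian form $I$ on $L^2(\Omega\times\R^3)$ such that solutions of \eqref{LP} satisfy, for $t\ge s+1$,
\[
\int_s^t\Dg(f)\,dt'\le I(f(t))-I(f(s))+C\int_s^t\big(\|f^\perp\|_+^2+\|g\|_-^2\big)dt' .
\]
\end{lemma}

\begin{proof}
Let $Y=\wh{Ef}$ and $y=\wh{Eg}+\wh{Sf}$. By \eqref{ext}, $\pa_tY+B(\xi)Y=y$. Lemma \ref{lm:Ka} gives
\begin{align*}
\pa_t\la iJY,Y\ra&=2r\Re\la J(v\cdot\omega)Y,Y\ra+2\Re\la y-LY,iJY\ra\\
&\ge2r\big(\delta|Y|_2^2-C|Y^\perp|_+^2\big)-C\big(|y|_-+|Y^\perp|_+\big)|Y|_2 .
\end{align*}
We multiply by $r/(1+r^2)$, which is at most $\varpi$, and use Young's inequality:
\[
\delta\varpi^2|Y|_2^2\le\frac r{1+r^2}\,\pa_t\la iJY,Y\ra+C\big(|Y^\perp|_+^2+|y|_-^2\big).
\]
Now integrate in $\xi$ and $t$, and apply \eqref{ES} and Lemma \ref{lm:local}.
\end{proof}

\begin{definition}
We call $(f_0,g)$ \emph{admissible} if $g=g_1+g_2$, $Pg_1=0$, $g_2=0$ for $|x|\ge R$, and the number $N=N(f_0,g)$ given by
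\begin{multline*}
N^2=\|f_0\|_{\log}^2+\sup_{t\ge0}(1+t)^4\|g_2(t)\|^2\\
+\sup_{T\ge0}\int_T^\infty\Big((1+T)^2\|g_1\|_-^2+(1+T)\|g_1\|_{1,-}^2\Big)dt
\end{multline*}
is finite.
\end{definition}

Set
\[
\Eg_f(T)=\sup_{t\ge T}\|f(t)\|^2+\int_T^\infty\Dg(f)\,dt .
\]
Let $f$ be a solution with admissible data. Then $|(g,f)|\le\|g_1\|_-\|f^\perp\|_++\|g_2\|\|f\|$. Hence \eqref{Green} and Lemma \ref{lm:diss} imply
\begin{equation}\label{energy}
\Eg_f(T)\le C\|f(T)\|^2+CN^2(1+T)^{-2},\qquad T\ge0 .
\end{equation}
In particular $\Eg_f(0)\le CN^2$.

\section{Low frequency estimate 1. Threshold analysis}

Let $\Re\lam>0$ and $h\in L^2_-$. We say that $u$ solves $(\lam+B)u=h$ if $e^{\lam t}u$ is a solution of \eqref{LP} with $g=e^{\lam t}h$. Thus the boundary condition is included. We suppose that $h=h_1+h_2$ with $Ph_1=0$, and that
\[
\|h\|_*:=\|h_1\|_-+\|h_1\|_{4/3,-}+\|h_2\|_{\log}<\infty .
\]
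Since $Eh_1=\chi h_1$, \eqref{ext} gives the representation formula
\begin{equation}\label{rep}
\wh{Eu}(\xi)=(\lam+B(\xi))^{-1}\big(\wh W(\xi)+\wh{\chi h_1}(\xi)\big),\qquad W=Eh_2+Su .
\end{equation}
The five moments of the total source form the vector $q=P\wh W(0)\in\Ng$.

\begin{proposition}\label{prp:thr}
Let $\Re\lam>0$, $|\lam|\le1/2$ and $(\lam+B)u=h$. Then
\begin{equation}\label{thr1}
\int\log(2+|x|)\,|W(x)|_-\,dx\le C\|h\|_* .
\end{equation}
If $d=2$, we also have
\begin{equation}\label{thr2}
|q|_2\le\frac{C\|h\|_*}{\log(1/|\lam|)}+C|m(h_2)| .
\end{equation}
The constants do not depend on $\lam$.
\end{proposition}

\begin{proof}
Write $\Dg=\Dg(u)$ and $\alpha=\alpha(u)$. By \eqref{ES},
\begin{equation}\label{Wlog}
\int\log(2+|x|)\,|W(x)|_-\,dx\le C(\|h\|_*+\Dg^{1/2}).
\end{equation}
We shall use the elementary bound
\begin{equation}\label{logint}
\int_{|\xi|\le r_0}\frac{|e^{-ix\cdot\xi}-1|^k}{|\xi|^2}\,d\xi\le C\log(2+|x|),\qquad k=1,2 .
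\end{equation}

(1) By \eqref{Green}, $\Re\lam\,\|u\|^2+\delta\|u^\perp\|_+^2\le|(h,u)|$. We apply Lemma \ref{lm:diss} to $e^{\lam t}u$ on $[0,1]$. Since $I(e^\lam u)-I(u)=O(\Re\lam\,\|u\|^2)$, we get $\Dg\le C|(h,u)|+C\|h\|_-^2$. As $|(h_1,u)|\le\|h_1\|_-\Dg^{1/2}$, it follows that
\begin{equation}\label{star}
\Dg\le C|(h_2,u)|+C\|h_1\|_-^2+C\|h_2\|^2 .
\end{equation}

(2) Define the local average
\[
A(u)=\frac1{(2\pi)^d}\int_{|\xi|\le r_0}P\wh{Eu}(\xi)\,d\xi\in\Ng .
\]
Take a real $\varphi_1\in C_0^\infty(\{|x|<R-2\})$ with $\int\varphi_1dx=1$. Then $\int\varphi_1PEu\,dx=\alpha\sm$, and $(\mathbf 1_{|\xi|\le r_0}-\wh\varphi_1)/\varpi\in L^2(\R^d)$. By Parseval's identity,
\begin{equation}\label{A}
|A(u)-\alpha\sm|_2\le C\Dg^{1/2}.
\end{equation}
Extend $h_2$ by zero to $\R^d$ and put
\[
H=\|h_2\|+\int(\log(2+|x|))^{1/2}|h_2(x)|_2\,dx .
\]
By \eqref{logint} and Minkowski's inequality, the $L^2$ norm of $(\wh h_2-\wh h_2(0)\mathbf 1_{|\xi|\le r_0})/\varpi$ is at most $CH$. Hence $(h_2,PEu)=\la\wh h_2(0),A(u)\ra+O(H\Dg^{1/2})$. Together with \eqref{ES} and \eqref{A} this gives $(h_2,u)=m(h_2)\bar\alpha+O(H\Dg^{1/2})$. Then \eqref{star} becomes
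\begin{equation}\label{Dbound}
\Dg\le C\big(|m(h_2)|\,|\alpha|+H^2+\|h_1\|_-^2\big).
\end{equation}

(3) We claim that
\begin{equation}\label{alpha}
|\alpha|\le C(\|h\|_*+\Dg^{1/2}).
\end{equation}
If $d=3$, then $1/\varpi\in L^2_{loc}$. So $|A(u)|_2\le C\Dg^{1/2}$, and \eqref{A} gives the claim.

Let $d=2$. By \eqref{rep} and \eqref{free1}, for $r\le r_0$,
\[
P\wh{Eu}(\xi)=Gq+G\big(P\wh W(\xi)-q\big)+O\big(r^{-1}(|\wh W(\xi)|_-+|\wh{\chi h_1}(\xi)|_-)\big).
\]
We integrate over $|\xi|\le r_0$. For the first term we use \eqref{free2}. For the second we use $G=O(r^{-2})$, \eqref{logint} and \eqref{Wlog}. In the third, $r^{-1}\in L^{4/3}_{loc}(\R^2)$, and the $L^4$ norm of $|\wh{\chi h_1}|_-$ is at most $C\|h_1\|_{4/3,-}$ by the Hausdorff--Young inequality. We obtain
\begin{equation}\label{key}
A(u)=\Lambda q\,\log\frac1{|\lam|}+O(\|h\|_*+\Dg^{1/2}).
\end{equation}
Take the inner product with $\psi_0$. Since $\Lambda\psi_0=0$, the logarithmic term disappears. As $\la\sm,\psi_0\ra=1$, \eqref{A} now gives \eqref{alpha}.

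From \eqref{Dbound} and \eqref{alpha} we conclude that $\Dg^{1/2}+|\alpha|\le C\|h\|_*$. This and \eqref{Wlog} prove \eqref{thr1}.

(4) Let $d=2$. We now know that $|A(u)|_2\le C\|h\|_*$. Hence \eqref{key} implies
\begin{equation}\label{Lq}
|\Lambda q|_2\le C\|h\|_*/\log(1/|\lam|).
\end{equation}
Let $\rho_u=\la u,\sm\ra$, $j_u=\la u,v\sm\ra$ and $\rho_h=\la h_2,\sm\ra$. Then $\lam\rho_u+\operatorname{div}j_u=\rho_h$ in $\Omega$, and the boundary condition gives $n\cdot j_u=0$ on $\pa\Omega$. The function $\phi=\chi-1+\varphi\int_{\R^2}(1-\chi)dx$ vanishes for $|x|\ge R$. By the definitions of $E$ and $S$,
\[
\la q,\sm\ra=\int_\Omega(1+\phi)\rho_h\,dx+\int_\Omega j_u\cdot\nabla\phi\,dx=m(h_2)+\lam\int_\Omega\phi\rho_u\,dx .
\]
The last integral is bounded by $C(|\alpha|+[u])\le C\|h\|_*$. The map $q\mapsto(\Lambda q,\la q,\sm\ra)$ is injective on $\Ng$, because $\la\psi_0,\sm\ra\neq0$. So \eqref{thr2} follows from \eqref{Lq}.
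\end{proof}

\section{Low frequency estimate 2. Decay for the linear problem}

Let $\ell(T)=\log(2+T)$ if $d=2$, and $\ell(T)=1$ if $d=3$.

\begin{proposition}\label{prp:lin}
Let $f$ solve \eqref{LP} with admissible $(f_0,g)$. If $d=2$, suppose in addition that
\begin{equation}\label{zero}
m(f_0)+\int_0^\infty m(g_2(t))\,dt=0 .
\end{equation}
Then $\Eg_f(T)\le CN^2(1+T)^{-d/2}\ell(T)^{-2}$ for $T\ge0$.
\end{proposition}

\begin{proof}
Let $M\ge1$ be a constant to be chosen. Let $T$ be large depending on $M$, and put
\[
\rho=MT^{-1/2},\qquad \tau_1=T^{-1/4},\qquad \lam=T^{-1}+i\tau\quad(\tau\in\R).
\]
By \eqref{Green}, \eqref{trace} and \eqref{energy}, the norms of $f$ and of its trace on unit time intervals are bounded. Hence $u(\lam)=\int_0^\infty e^{-\lam t}f\,dt$ solves $(\lam+B)u=h_1+h_2$ with
\[
h_1=\int_0^\infty e^{-\lam t}g_1\,dt,\qquad h_2=f_0+\int_0^\infty e^{-\lam t}g_2\,dt .
\]
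For $s\ge1$, Schwarz' inequality bounds the integrals of $\|g_1\|_-$ and $\|g_1\|_{1,-}$ over $[s-1,2s]$ by $CNs^{-1/2}$ and $CN$. By interpolation, that of $\|g_1\|_{4/3,-}$ is at most $CNs^{-1/4}$. Summing over dyadic $s$ we obtain
\begin{equation}\label{hb}
\|h\|_*\le CN,\qquad \|h_1\|_{1,-}\le CN\log T .
\end{equation}
We claim that
\begin{equation}\label{low}
\mathcal L:=\int_\R\int_{|\xi|\le\rho}|P\wh{Eu}(\lam,\xi)|_2^2\,d\xi\,d\tau\le CN^2\rho^d\,T\,\ell(T)^{-2}.
\end{equation}

(1) We first note three bounds for $Y=(\lam+B(\xi))^{-1}y$ when $|\xi|\le\rho$:
\begin{gather}
\int_\R\|(\lam+B(\xi))^{-1}P\|_{L^2\to L^2}^2\,d\tau\le5\pi T,\label{fa}\\
|Y|_2\le C\sqrt T\,|y|_-\quad\text{if }Py=0,\label{fb}\\
|PY|_2\le C|\tau|^{-1}|y|_-\quad\text{if }|\tau|\ge\tau_1 .\label{fc}
\end{gather}
The semigroup $e^{-tB(\xi)}$ is contractive, so \eqref{fa} follows from Plancherel's theorem applied to each vector of an orthonormal basis of $\Ng$. Next we have
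\[
T^{-1}|Y|_2^2+\delta|Y^\perp|_+^2\le|\la y,Y\ra| .
\]
This gives \eqref{fb}. For general $y$ it gives $|Y^\perp|_+\le C(|y|_-+|PY|_2)$. Then $\lam PY=Py-iP(v\cdot\xi Y)$ implies $|\lam||PY|_2\le C|y|_-+C\rho|PY|_2$. Since $\rho/\tau_1$ is small, \eqref{fc} follows.

(2) Let $|\tau|\le\tau_1$, so that $|\lam|\le2T^{-1/4}$. If $d=2$, \eqref{zero} gives
\[
|m(h_2)|=\Big|\int_0^\infty(e^{-\lam t}-1)\,m(g_2)\,dt\Big|\le CN|\lam|^{1/2}.
\]
So Proposition \ref{prp:thr} yields $|q|_2\le CN/\ell(T)$ in both dimensions. For $|\xi|\le\rho$ we have $|e^{-ix\cdot\xi}-1|\le C\log(2+|x|)/\log(1/\rho)$. Hence, by \eqref{thr1} and \eqref{hb},
\[
|P\wh W(\xi)|_2\le CN/\ell(T),\qquad |\wh W(\xi)^\perp+\wh{\chi h_1}(\xi)|_-\le CN\log T .
\]
We insert these in \eqref{rep}, using \eqref{fa} for the first and \eqref{fb} for the second. The contribution of $|\tau|\le\tau_1$ to $\mathcal L$ is at most
\[
CN^2\rho^d\big(T\ell(T)^{-2}+\tau_1T(\log T)^2\big).
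\]

(3) For all $\tau$ we have $|\wh W+\wh{\chi h_1}|_-\le CN\log T+C[u(\lam)]$. Moreover
\[
\int_\R[u(\lam)]^2d\tau\le2\pi\int_0^\infty[f]^2dt\le CN^2 .
\]
By \eqref{fc}, the contribution of $|\tau|\ge\tau_1$ to $\mathcal L$ is at most
\[
CN^2\rho^d\big(\tau_1^{-1}(\log T)^2+\tau_1^{-2}\big)\le CN^2\rho^dT^{1/2}.
\]
This proves \eqref{low}.

(4) By \eqref{ES} and the definition of $\Dg$,
\[
\|f\|^2\le C\int_{|\xi|\le\rho}|P\wh{Ef}|_2^2\,d\xi+C\rho^{-2}\Dg(f).
\]
By Plancherel's theorem in $t$, the integral of the first term over $[T,2T]$ is at most $C\mathcal L$. The function $\Eg_f$ is non-increasing. So \eqref{energy} and \eqref{low} give
\[
\Eg_f(2T)\le\frac1T\int_T^{2T}\Eg_f(t)\,dt\le\frac{C_1}{M^2}\,\Eg_f(T)+C_MN^2T^{-d/2}\ell(T)^{-2},
\]
where $C_1$ does not depend on $M$. Fix $M$ with $C_1M^{-2}\le1/16$. Then $a(T)=T^{d/2}\ell(T)^2\Eg_f(T)$ satisfies $a(2T)\le\frac12a(T)+CN^2$ for large $T$. Since $\Eg_f(0)\le CN^2$, iteration gives $a(T)\le CN^2$ for all $T$.
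\end{proof}

\section{The sound wave}

In this section we remove the condition \eqref{zero}. Let $d=2$. Take $\zeta\in C_0^\infty([0,r_0))$ equal to $1$ near $0$, and define
\[
\wh\Psi(t,\xi)=\zeta(r)\sum_\pm e^{-\sigma_\pm(r)t}P_\pm(r,\omega)\psi_0 .
\]
Then $(\pa_t+B)\Psi=0$ in $\R^2\times\R^3$.

\begin{lemma}\label{lm:wave}
\begin{enumerate}
\item $\|\Psi(0)\|_{\log}<\infty$ and $\int_{\R^2}\la\Psi(0),\sm\ra\,dx=1$.
\item $\sup_{|x|\le R}|\nu\Psi(t,x)|_2\le C(1+t)^{-2}$.
\item $\Eg_{\chi\Psi}(T)\le C(1+T)^{-1}$.
\item $\|\chi\Psi(t)-\Phi(t)\|\le C/t$ for $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Pi_\pm\psi_0=\frac12(\psi_0\pm c\,v\cdot\omega\sm)$.

(1) It follows that $\wh\Psi(0,\xi)=\zeta(r)(\psi_0+r\,p(r,\omega))$ with $p$ smooth. The derivatives of order $k$ in $\xi$ of $r\,p(r,\omega)$ are $O(r^{1-k})$. A dyadic decomposition in $r$ therefore gives $|\Psi(0,x)|_2\le C\la x\ra^{-3}$. Also $\la\wh\Psi(0,0),\sm\ra=\la\psi_0,\sm\ra=1$.

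(2) Write
\[
\nu\Psi(t,x)=\frac1{(2\pi)^2}\sum_\pm\int_{\mathbb S^1}\int_0^{r_0}e^{-\sigma_\pm(r)t}\,e^{irx\cdot\omega}\zeta(r)\,\nu P_\pm\psi_0\;r\,dr\,d\omega .
\]
Since $\sigma_\pm'\ne0$ and $\Re\sigma_\pm\ge0$, each integration by parts in $r$ gains a factor $t^{-1}$. The first boundary term vanishes because of the factor $r$. Two integrations give (2).

(3) We have $|\wh\Psi|_2\le Ce^{-\delta r^2t}$ and $|\wh\Psi^\perp|_++\varpi|\wh\Psi|_2\le Cre^{-\delta r^2t}$. Hence $\|\Psi\|^2\le C(1+t)^{-1}$ and $\|\Psi^\perp\|_+^2+\|\varpi(D)\Psi\|^2\le C(1+t)^{-2}$. By (2), $[\chi\Psi]+\|E(\chi\Psi)-\Psi\|\le C(1+t)^{-2}$. These bounds imply (3).

(4) The formula \eqref{Phi} reads $\wh\Phi=\sum_\pm e^{-(\pm icr+\kappa r^2)t}\Pi_\pm\psi_0$. By \eqref{sigma}, $|\wh\Psi-\wh\Phi|_2\le C(r+r^3t)e^{-\delta r^2t}$ for all $\xi$. So $\|\Psi-\Phi\|\le C/t$, and (4) follows from (2).
\end{proof}

\begin{corollary}\label{cor:lin}
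Let $d=2$ or $3$, and let $f$ solve \eqref{LP} with admissible $(f_0,g)$ and $g_2=0$. Then $\Eg_f(T)\le CN^2(1+T)^{-d/2}$. If $d=2$, then
\[
\|f(t)-m(f_0)\Phi(t)\|\le\frac{CN}{\sqrt t\,\log t},\qquad t\ge2 .
\]
\end{corollary}

\begin{proof}
For $d=3$ this is Proposition \ref{prp:lin}. Let $d=2$ and $m=m(f_0)$, so that $|m|\le CN$. The function $\chi\Psi$ vanishes near $\pa\Omega$. Hence $f-m\chi\Psi$ solves \eqref{LP} with initial value $f_0-m\chi\Psi(0)$ and source $g-m(v\cdot\nabla\chi)\Psi$. By Lemma \ref{lm:wave} (1) and (2) these data are admissible, with norm at most $CN$. The continuity equation for $\Psi$ gives
\[
m\big((v\cdot\nabla\chi)\Psi\big)=-\frac d{dt}\int_{\R^2}(1-\chi)\la\Psi,\sm\ra\,dx .
\]
Therefore, by Lemma \ref{lm:wave} (1) and (2) again,
\[
m(\chi\Psi(0))+\int_0^\infty m\big((v\cdot\nabla\chi)\Psi\big)dt=\int_{\R^2}\la\Psi(0),\sm\ra\,dx=1 .
\]
Thus \eqref{zero} holds for $f-m\chi\Psi$. We apply Proposition \ref{prp:lin} to this function and then use Lemma \ref{lm:wave} (3) and (4).
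\end{proof}

\section{Proof of the theorems}

\subsection{Proof of Theorems \ref{th:decay} and \ref{th:main}}
Let $\mathcal X$ be the Banach space of real $f\in C([0,\infty);L^2)$ for which
\[
\|f\|_{\mathcal X}^2=\sup_{t\ge0}(1+t)^{d/2}\big(\Eg_f(t)+\|f(t)\|_w^2\big)<\infty .
\]

\begin{lemma}\label{lm:bil}
Let $f,f'\in\mathcal X$ and $g=g_1=\Gamma(f,f')$. Then
\[
N(0,g)+\sup_t(1+t)^{d/4}\|\nu^{-1}g(t)\|_w\le C\|f\|_{\mathcal X}\|f'\|_{\mathcal X}.
\]
\end{lemma}

\begin{proof}
We may assume that both norms on the right are $1$. The bound for $\|\nu^{-1}g\|_w$ follows from \eqref{Gamma}. So does
\[
\|g\|_{1,-}\le C(\|f\|\|f'\|_++\|f\|_+\|f'\|).
\]
As $\|f\|_+^2\le C(\|f\|^2+\Dg(f))$, we get $\int_T^\infty\|g\|_{1,-}^2dt\le C(1+T)^{1-d}$.

Take $\gamma\in C_0^\infty(\R^d)$ with $\gamma(0)=1$, and let $f^\flat=\gamma(D)PEf$. By \eqref{ES} we have on $\Omega$
\[
\|f-f^\flat\|_+\le C\Dg(f)^{1/2},\qquad \|f-f^\flat\|_{\infty,+}\le C(\|f\|_w+\|f\|).
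\]
We also have $\|\nabla f^\flat\|\le C\min(\|f\|,\Dg(f)^{1/2})$. The Gagliardo--Nirenberg inequality gives
\[
\|f^\flat\|_{4,+}^2\le C\|f^\flat\|^{2-d/2}\|\nabla f^\flat\|^{d/2}\le C\|f\|\,\Dg(f)^{1/2}.
\]
Hence $\|f\|_{4,+}^2\le C(1+t)^{-d/4}\Dg(f)^{1/2}$, and likewise for $f'$. By \eqref{Gamma}, $\|g\|_-\le C\|f\|_{4,+}\|f'\|_{4,+}$. It follows that $\int_T^\infty\|g\|_-^2dt\le C(1+T)^{-d}$. Since $d\ge2$, the lemma is proved.
\end{proof}

Let $f$ solve \eqref{LP} with real admissible data and $g_2=0$. We use Lemma \ref{lm:sup} (1) for $t\le2T_1$. For $t\ge2T_1$ we use Lemma \ref{lm:sup} (2) and $(1+t)^{d/4}\le2(1+t-T_1)^{d/4}$. Together with Corollary \ref{cor:lin} this gives
\[
\|f\|_{\mathcal X}\le C\Big(N(f_0,g)+\|f_0\|_w+\sup_t(1+t)^{d/4}\|\nu^{-1}g(t)\|_w\Big).
\]
Consider the map which sends $f'\in\mathcal X$ to the solution of \eqref{LP} with $g=\Gamma(f',f')$. By Lemma \ref{lm:bil} it is a contraction of a ball $\{\|f'\|_{\mathcal X}\le C\ep\}$ when $\ep_0$ is small. Its fixed point is the solution in Theorem \ref{th:decay}.

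If $f,f'$ are two solutions, $f-f'$ solves \eqref{LP} with $g=\Gamma(f+f',f-f')$. Uniqueness then follows from \eqref{Gamma} and Lemma \ref{lm:sup} (1), applied on successive unit intervals. The non-negativity of $F$ is shown at the end of the Appendix.

Let $d=2$. Since $N(f_0,\Gamma(f,f))\le C\ep$, Corollary \ref{cor:lin} gives \eqref{main}. We have $|\wh\Phi|_2^2=\frac53e^{-2\kappa r^2t}$, so the square of the norm of $\Phi(t)$ on $\R^2\times\R^3$ is $5/(24\pi\kappa t)$. The obstacle contributes only $O(t^{-2})$ to it, because $|\Phi(t,x)|_2\le C/t$. This completes the proof of Theorem \ref{th:main}. \qed

\subsection{Proof of Theorem \ref{th:sharp}}
Let $\varphi_1$ be as in the proof of Proposition \ref{prp:thr}. For $|x_0|\ge2R$ set $b=\log|x_0|$, $\psi_3=v_3\sm$ and
\[
h(x,v)=\sqrt{\pi/2}\;\varphi_1(x-x_0)\operatorname{sign}(v_3)\sm .
\]
Then $Ph=\varphi_1(x-x_0)\psi_3$, $m(h)=0$ and $Eh=h$. Let $f^0$ solve \eqref{LP} with $f_0=h$ and $g=0$. For $0<\lam\le1/2$ let $u=\int_0^\infty e^{-\lam t}f^0dt$. We use the notation of \S4 with $h_1=0$ and $h_2=h$.

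(1) In this step the constants are independent of $x_0$ and $\lam$. By \eqref{Dbound}, $\Dg(u)\le Cb$. Hence $W=h+Su$ satisfies $|\wh W|_-\le C\sqrt b$ and
\[
\la\wh W(\xi),\psi_3\ra=q_3+e^{-ix_0\cdot\xi}-1+O(r\sqrt b),\qquad q_3=\la q,\psi_3\ra .
\]
Since $\Pi_1(\omega)\psi_3=\psi_3$ for all $\omega\in\mathbb S^1$, \eqref{rep} and \eqref{free1} give
\begin{equation}\label{shear}
\la\wh{Eu}(\xi),\psi_3\ra=\frac{q_3+e^{-ix_0\cdot\xi}-1}{\lam+\kappa_1r^2}+O\Big(\frac{\sqrt b}r\Big),\qquad r\le r_0 .
\end{equation}
By \eqref{A} and $\la\sm,\psi_3\ra=0$, the integral of the left side over $r\le r_0$ is $O(\sqrt b)$. Thus
\[
q_3\int_{r\le r_0}\frac{d\xi}{\lam+\kappa_1r^2}=\int_{r\le r_0}\frac{1-\cos(x_0\cdot\xi)}{\lam+\kappa_1r^2}\,d\xi+O(\sqrt b).
\]
As $\lam\downarrow0$ the integral on the right increases to $2\pi b/\kappa_1+O(1)$. We now fix $x_0$ so large that this limit dominates the error $O(\sqrt b)$. Then $|q_3|\ge\delta/\log(1/\lam)$ for all small $\lam$.

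(2) By \eqref{shear}, $|\la\wh{Eu},\psi_3\ra|\ge\delta/(\lam\log(1/\lam))$ for $\sqrt\lam\le r\le2\sqrt\lam$ and small $\lam$. Hence $\|u\|\ge\delta\lam^{-1/2}/\log(1/\lam)$. On the other hand, $\|f^0(s)\|$ is non-increasing by \eqref{Green}, and it is at most $C(1+s)^{-1/2}/\ell(s)$ by Proposition \ref{prp:lin}. So for $t\ge2$
\[
\frac{\delta}{\sqrt\lam\,\log(1/\lam)}\le\|u\|\le\frac{C\sqrt t}{\log t}+\frac{\|f^0(t)\|}{\lam}.
\]
We take $\lam=\theta/t$ with a sufficiently small fixed $\theta>0$. This gives $\|f^0(t)\|\ge\delta/(\sqrt t\log t)$ for large $t$.

(3) Let $f$ solve \eqref{NL} with $f_0=\ep h$. For small $\ep$ we have $F(0)\ge0$. The difference $f-\ep f^0$ solves \eqref{LP} with zero initial value and $g=\Gamma(f,f)$. By Lemma \ref{lm:bil} and Proposition \ref{prp:lin}, its norm is at most $C\ep^2/(\sqrt t\log t)$ for $t\geq 2$. Hence
\[
\liminf_{t\to\infty}\sqrt t\,\log t\,\|f(t)\|\ge\delta\ep-C\ep^2,
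\]
which is positive for small $\ep$. \qed

\section{Appendix. Proof of Lemma \ref{lm:sup}}

Suprema are essential suprema. For $d=2$, $x-\sigma v$ stands for $x-\sigma(v_1,v_2)$. For $x\in\Omega$, and for $x\in\pa\Omega$ with $n\cdot v>0$, let
\[
t_b=\inf\{\sigma>0:\ x-\sigma v\notin\Omega\}\in(0,\infty].
\]
Put $z=Zf$. Integration along characteristics over a time $\tau\le t$ gives
\begin{multline}\label{mild}
f(t,x,v)=\mathbf 1_{t_b\ge\tau}\,e^{-\nu\tau}f(t-\tau,x-\tau v,v)
+\mathbf 1_{t_b<\tau}\,e^{-\nu t_b}\sm\,z(t-t_b,x-t_bv)\\
+\int_0^{\tau\wedge t_b}e^{-\nu\sigma}(Kf+g)(t-\sigma,x-\sigma v,v)\,d\sigma .
\end{multline}
On $\pa\Omega$ the uniform interior ball condition gives $t_b\ge\delta\,n\cdot v/|v|^2$. Hence
\begin{equation}\label{short}
\eta_0(\tau):=\sup_{x\in\pa\Omega}\int_{n\cdot v>0,\ t_b<\tau}\mu\,n\cdot v\,dv\to0\qquad(\tau\to0).
\end{equation}

\medskip\noindent{\bf Proof of (1).}
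We work on a short interval $[0,\tau_0]$. Given functions $z$ and $y$, let $f$ be the solution of the inflow problem
\[
(\pa_t+v\cdot\nabla+\nu)f=Ky+g,\qquad f|_{n\cdot v<0}=\sm z,\qquad f(0)=f_0 .
\]
It is given by \eqref{mild} with $\tau=t$ and $Ky$ in place of $Kf$. If $z$ and $\|y\|$ are bounded, it has the regularity required in Definition \ref{df:sol}, because $\pa\Omega$ is compact. When $f_0=0$ and $g=0$, we have
\begin{align*}
\sup|Zf|&\le C\eta_0(\tau_0)\sup|z|+C\tau_0\sup\|y\|_w,\\
\sup\|f\|_w&\le C\sup|z|+C\tau_0\sup\|y\|_w,\\
\sup\|f\|&\le C\sup|z|+C\tau_0\sup\|y\| .
\end{align*}
The first two follow from \eqref{mild} and the third from Green's formula. Choose $M$ large and then $\tau_0$ small. The affine map $(z,y)\mapsto(Zf,f)$ is then a contraction for the norm $M\sup|z|+\sup\|y\|_w+\sup\|y\|$, and its fixed point solves \eqref{LP}. The data add $C(\|f_0\|_w+\sup\|\nu^{-1}g\|_w)$ to the right sides of the first two inequalities. This gives the required bound on $[0,\tau_0]$, and we iterate in time. \qed

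\medskip\noindent{\bf Proof of (2).}
Let $\tau\ge1$, $t\ge3\tau$, $\nu_0=\inf\nu$ and
\[
X=\sup_{[t-3\tau,t]}\|f\|_w,\qquad Y=\sup_{[t-3\tau,t]}\big(\|f\|+\|\nu^{-1}g\|_w\big).
\]
On this interval $|z|\le CX$. Let $\eta>0$. Below, $C$ is independent of $\tau$ and $\eta$, while $C'$ may depend on all the parameters.

(i) For every $M$, $\eta'>0$ and $s\in[t-2\tau,t]$ we have, uniformly in $x$,
\begin{equation}\label{avg}
\int_{|v|\le M}\int_0^{\tau\wedge t_b}|Kf(s-\sigma,x-\sigma v,v)|\,d\sigma\,dv\le\eta'X+C'Y .
\end{equation}
Indeed, the part $\sigma\le\sigma_0$ is at most $CM^3\sigma_0X$. For $\sigma\ge\sigma_0$ we use $|Kf(s,y,v)|\le C|f(s,y)|_2$, which follows from \eqref{k}. The substitution $y=x-\sigma v$ and Schwarz' inequality then bound this part by $C'Y$.

(ii) We apply $Z$ to \eqref{mild} at a time $s\in[t-2\tau,t]$. The first term gives at most $Ce^{-\nu_0\tau}X$. The third gives at most $\eta X+C'Y$, by \eqref{avg} and the decay of $\sm$. In the second, the part $t_b<\sigma_0$ is at most $\eta X$ for small $\sigma_0$, by \eqref{short}. Where $\sigma_0\le t_b<\tau$ we have $(v_1,\dots,v_d)=(x-y)/\sigma$ with $\sigma=t_b$ and $y\in\pa\Omega$. The map $(\sigma,y)\mapsto(x-y)/\sigma$ has Jacobian $\sigma^{-d-1}|n(y)\cdot(x-y)|\le C'$. By the area formula this part is at most
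\[
C'\int_{s-\tau}^s\int_{\pa\Omega}|z|\,dS\,ds'\le C'Y .
\]
The last inequality is \eqref{trace} with $\theta=1$, restricted to $n\cdot v<0$. Thus
\[
|z(s,x)|\le C(e^{-\nu_0\tau}+\eta)X+C'Y,\qquad s\in[t-2\tau,t].
\]

(iii) By \eqref{k} and the form of $k$, we may write $\la v\ra^3k(v,u)\la u\ra^{-3}=k'+k''$, where $k'$ is bounded and vanishes for large $|u|$, and $\sup_v\int|k''|\,du\le\eta$. We apply $K$ to \eqref{mild} at a time $s\in[t-\tau,t]$. For the second term we use (ii). For the term containing $Kf$ we use this splitting and \eqref{avg}. We obtain
\[
\|Kf(s)\|_w\le C(e^{-\nu_0\tau}+\eta)X+C'Y,\qquad s\in[t-\tau,t].
\]
Inserting the results of (ii) and (iii) in \eqref{mild} at time $t$ gives the same bound for $\|f(t)\|_w$. We choose $\tau$ large and $\eta$ small, and set $T_1=3\tau$. \qed

\medskip\noindent{\bf Non-negativity of $F$.}
Let $f$ be the solution of Theorem \ref{th:decay} with $F(0)\ge0$. Write \eqref{BE} as
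\[
(\pa_t+v\cdot\nabla+\nu_F)F=Q^+(F,F),
\]
where $Q^+$ is the gain part of $Q$. The collision frequency satisfies $|\nu_F-\nu|\le C\ep\nu\le\nu/2$. Let $y=\mu^{-1/2}\max(-F,0)$, so that $y\le|f|$. Since $|F|\le\mu+\sm|f|$,
\[
\mu^{-1/2}Q^+(F,F)\ge-K^+y-2\Gamma^+(|f|,y).
\]
Let $X_-$ and $z_-$ be the suprema over $[0,\tau]$ of $\|y\|_w$ and of $Zy$. Integration along characteristics gives
\[
X_-\le Cz_-+C(\tau+\ep)X_-,\qquad z_-\le C\eta_0(\tau)z_-+C(\tau+\ep)X_- .
\]
Hence $X_-=0$ when $\tau$ and $\ep_0$ are small. Repeating the argument on successive intervals gives $F\ge0$ for all time. \qed

\end{document}
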